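\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\cyc}{\mathrm{cyc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\title{Cohomology Rings of Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sullivan proved that Poincar\'e duality is the only restriction on the cohomology ring, modulo torsion, of a closed oriented 3-manifold. We show that the corresponding statement is false in dimension four, and we solve the four-dimensional realization problem up to connected sum with simply-connected manifolds. Modulo torsion, every Poincar\'e duality ring is stably realizable. For the full integral cohomology ring there is exactly one stable obstruction. It has order at most two, is given by an explicit formula, and can be nonzero.
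\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a closed oriented 3-manifold, taken modulo torsion, amounts to an alternating 3-form on $H^1$. By a theorem of Sullivan \cite{su}, every such form occurs. The cohomology ring of a closed simply-connected 4-manifold amounts to a unimodular lattice. By a theorem of Freedman \cite{fr}, every such lattice occurs in the topological category. In both cases Poincar\'e duality is the only restriction. We ask whether this remains so for arbitrary closed oriented 4-manifolds.

By a \emph{duality ring} we mean a graded-commutative ring $A=A^0\oplus\cdots\oplus A^4$, finitely generated and free as an abelian group, with $A^0=\Z$, together with an isomorphism $\int\colon A^4\to\Z$ making the pairings $A^i\times A^{4-i}\to\Z$ perfect. Such a ring is determined by the unimodular lattice $A^2$ and the product $\Lambda^2A^1\to A^2$. Jethva calls these data a refined lattice, and asks which of them come from 4-manifolds \cite[Question 1.9]{je}. He proves that $A\cong H^*(M;\Z)/\tors$ for a closed topological 4-manifold $M$ whenever all fourfold products of elements of $A^1$ vanish. He also proves that every alternating 4-form is the fourfold product of some 4-manifold. To our knowledge, no duality ring has been shown not to come from a topological 4-manifold.

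For a unimodular lattice $L'$, let $A\#L'$ be the duality ring obtained by adding $L'$ to $A^2$ as an orthogonal summand. This is the effect of connected sum with a simply-connected manifold. We write $U$ for the intersection form of $S^2\times S^2$. Our first result provides counterexamples of two kinds.

\begin{theorem}\label{main1}
For every integer $d\equiv1\pmod4$ which is not a square, there is a duality ring $A_d$, with ranks $1,8,12,8,1$ and intersection form $6U$, having the following properties.

\textup{(a)} $A_d\otimes\Q$ is not the rational cohomology ring of a finite complex. In particular, $A_d$ is not $H^*(M;\Z)/\tors$ for any closed topological 4-manifold $M$.

\textup{(b)} If $d\equiv5\pmod8$, then no ring $A_d\#L'$ is the integral cohomology ring of a space.

\textup{(c)} If $d\equiv1\pmod8$, then some ring $A_d\#L'$ is the integral cohomology ring of a closed smooth 4-manifold.
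\end{theorem}

The dependence on $d$ modulo $8$ has a general explanation. In section \ref{inv} we attach to every duality ring $A$ a finitely generated abelian group $\cT(A)$ and an element $\tau(A)\in\cT(A)$ with $2\tau(A)=0$. Both are computed from the multiplication table of $A$ by linear algebra. The second result answers the stable form of the question completely.

\begin{theorem}\label{main2}
Let $A$ be a duality ring.

\textup{(a)} For all large $k$, there is a closed oriented smooth 4-manifold $M$ with $H^*(M;\Z)/\tors\cong A\#kU$.

\textup{(b)} The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\tau(A)=0$;
\item[(ii)] for all large $k$, there is a closed oriented smooth 4-manifold $M$ with $H^*(M;\Z)\cong A\#k(\langle1\rangle\oplus\langle-1\rangle)$;
\item[(iii)] some ring $A\#L'$ is the integral cohomology ring of a finite complex.
\end{enumerate}
\end{theorem}

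Theorem \ref{main1} shows that $\tau$ can be nonzero, and that stabilization cannot be omitted from either part of Theorem \ref{main2}. We do not determine the least possible $k$. In particular, we do not characterize the rings for which $k=0$ suffices.

To construct manifolds, we map them to a reference space and perform surgery, as in Kreck \cite{kr} and Teichner \cite{te}. Our reference space is the universal one in which the prescribed products of degree one classes hold, and the main work is to decide when it carries a fundamental class. This is done in section 2, which proves Theorem \ref{main2}. Theorem \ref{main1} is proved in section 3. Part (b) comes from a relation among mod $2$ cup products which holds in every space. Part (a) uses an idea of Dimca, Papadima and Suciu \cite{dps}, who showed that an irrational component of the resonance variety obstructs 1-formality.

\section{Stable realization}

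Throughout this section $A$ is a duality ring, and we write
$$H=A^1,\qquad L=A^2,\qquad V=H^*,\qquad W=\Lambda^2V=(\Lambda^2H)^*.$$
The element $x\wedge y$ of $W$ is denoted by $[x,y]$. Let $\mu\colon\Lambda^2H\to L$ be the product, $r\colon L^*\to W$ its dual, and $R\subset W$ the image of $r$. Let $q\in L^*\otimes L^*$ be the intersection form, and let $\omega\in\Lambda^4V$ be the form $\omega(a,b,c,e)=\int abce$. Contraction with $a\in H$ is written $\iota_a$. Since $\omega(a,b,c,e)=q(ab,ce)$, we have
\begin{equation}\tag{$*$}\label{inR}
\iota_b\iota_a\omega\in R\qquad\text{for all }a,b\in H.
\end{equation}

\subsection{The invariant}\label{inv}
Let $D$ be the quotient of $V\otimes\Lambda^2W$ by the Jacobi relations
$$x\otimes[y,z]\wedge w+y\otimes[z,x]\wedge w+z\otimes[x,y]\wedge w=0,$$
and let $\cT(A)$ be the quotient of $D$ by the image of $V\otimes(R\wedge W)$. For $x,x'\in V$ and $\eta=y_1\wedge y_2\wedge y_3\in\Lambda^3V$, define elements of $D$ by
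\begin{align*}
\kappa(x;\eta)&=\sum_{\cyc}y_1\otimes[x,y_2]\wedge[x,y_3],\\
\theta(x,x';\eta)&=\sum_{\cyc}x\otimes[y_1,y_2]\wedge[x',y_3],
\end{align*}
where the sums run over the cyclic permutations of $1,2,3$. Both expressions are alternating in the $y_j$, so they extend linearly to all $\eta\in\Lambda^3V$. Choose a basis $x_i$ of $V$, with dual basis $a_i$ of $H$, and put
\begin{equation}\label{deftau}
\tilde\tau=\sum_i\kappa(x_i;\iota_{a_i}\omega)\in D.
\end{equation}
We define $\tau(A)$ to be the image of $\tilde\tau$ in $\cT(A)$.

\begin{lemma}\label{alg}
In $D$ we have $2\kappa(x;\eta)=\theta(x,x;\eta)$. The element $\tau(A)$ is independent of the basis and satisfies $2\tau(A)=0$. Its vanishing depends only on $A\otimes\Z_2$, where $\Z_2$ denotes the $2$-adic integers.
\end{lemma}

\begin{proof}
Take the Jacobi relation for $x,y_1,y_2$ and $w=[x',y_3]$, and sum cyclically. The result is
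$$\theta(x,x';\eta)=\sum_{\cyc}y_1\otimes\big([x,y_2]\wedge[x',y_3]+[x',y_2]\wedge[x,y_3]\big).$$
The right side is $\kappa(x+x';\eta)-\kappa(x;\eta)-\kappa(x';\eta)$, and for $x'=x$ it is $2\kappa(x;\eta)$. On the other hand, the definition of $\theta$ can be rewritten as
\begin{equation}\label{theta}
\theta(x,x';\eta)=\sum_jx\otimes\iota_{a_j}\eta\wedge[x',x_j].
\end{equation}
By \eqref{inR}, this vanishes in $\cT(A)$ when $\eta=\iota_a\omega$. Hence $(x,a)\mapsto\kappa(x;\iota_a\omega)$ is a biadditive map to $\cT(A)$, killed by $2$. It defines a homomorphism on $V/2V\otimes H/2H$, and $\tau(A)$ is the value of this homomorphism on the identity tensor.

The same definitions and argument apply over $\Z_2$, and give the image of $\tau(A)$ in $\cT(A)\otimes\Z_2$. An element of order two has nonzero image there.
\end{proof}

\begin{example}
The invariant vanishes when $\omega=0$. It also vanishes when the kernel of $\mu$ modulo $2$ has dimension at most one. Indeed, $(W/R)\otimes\Z_2$ is then cyclic, while $\cT(A)$ is a quotient of $V\otimes\Lambda^2(W/R)$.
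\end{example}

\subsection{The target space}
For a lattice $E$, write $T_E=E\otimes\R/\Z$. Let $F$ be the free group on generators $g_i$ corresponding to the $x_i$, and let $\gamma_kF$ be its lower central series. By $g_i\mapsto\exp x_i$, the group $G=F/\gamma_3F$ is a lattice in the simply-connected Lie group with Lie algebra $\fn=(V\oplus W)\otimes\R$. Let $N$ be the resulting nilmanifold. It is a principal $T_W$-bundle over $T_V$, whose Chern class is the identity map $H_2(T_V)=W\to W$.

The torus $T_{L^*}$ acts on $N$ through $r$. Let $P$ be the Borel construction of this action, so that there is a fibration
$$N\longrightarrow P\longrightarrow K=K(L^*,2).$$
The space $P$ is also a principal $T_W$-bundle over $Y=T_V\times K$. We fix sign conventions so that its Chern class is
$$c=(\mathrm{id},-r)\colon\ H_2(Y)=W\oplus L^*\longrightarrow W.$$
A map $X\to Y$ is given by homomorphisms $H\to H^1(X;\Z)$ and $L\to H^2(X;\Z)$. It lifts to $P$ exactly when $a\cup b=\mu(a\wedge b)$ holds in $X$ for all $a,b\in H$.

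Let $P_n$ be the quotient of $P$ by the $n$-torsion of $T_W$. This is the principal $T_W$-bundle over $Y$ with Chern class $nc$. In $P_n$ the relations $a\cup b=\mu(a\wedge b)$ hold modulo torsion, and there is an exact sequence
$$0\to W/nW\to H_1(P_n)\to V\to0.$$

We identify $H_4(K)$ with the group of symmetric bilinear forms on $L$, so that $q\in H_4(K)$.

\begin{lemma}\label{surgery}
Suppose that $q$ lifts to $H_4(P_n)$. Then there are a closed oriented smooth 4-manifold $M$ and a unimodular lattice $L'$ with $H^*(M;\Z)/\tors\cong A\#L'$. If $n=1$, then $M$ can be chosen with torsion-free cohomology.
\end{lemma}

\begin{proof}
Represent the lift by a map $f\colon M\to P_n$ from a closed oriented smooth manifold. By surgery on $0$-spheres, make $M$ connected and $f$ surjective on $\pi_1$. The kernel of $f$ on $H_1$ is then generated by finitely many loops which are null-homotopic in $P_n$. After surgery on these, $f$ is an isomorphism on $H_1$.

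Now $H^1(M;\Z)=H$. The map $L\to H^2(M;\Z)/\tors$ is isometric, so it embeds the unimodular lattice $L$ as an orthogonal summand. Products of degree one classes lie in this summand and are given by $\mu$. Hence $H^*(M;\Z)/\tors\cong A\#L'$ with $L'=L^\perp$. If $n=1$, then $H_1(M)=V$ is free, and so is all the cohomology of $M$.
\end{proof}

\subsection{The obstruction}
The action of $T_W$ makes $H_*(N)$ a module over $H_*(T_W)=\Lambda W$; we denote this product by a dot. Let $\fl=(V\otimes W)/\Lambda^3V$ be the degree three part of the free Lie ring on $V$. By Hopf's formula, $H_2(N)=\gamma_3F/\gamma_4F=\fl$. We choose the sign of this identification so that the class $w\cdot x$, for $x\in V=H_1(N)$, corresponds to $[x,w]$. We will use the theorem of Igusa and Orr \cite{io} that $H_3(F/\gamma_kF;\Z)$ is free abelian. Thus $H_3(N)$ is torsion-free.

\begin{lemma}\label{D}
The map $x\otimes w\wedge w'\mapsto w'\cdot w\cdot x$ identifies $D$ with the subgroup $W\cdot H_2(N)$ of $H_3(N)$.
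\end{lemma}

\begin{proof}
The spectral sequence of $N\to T_V$ has $E^2_{p,s}=\Lambda^pV\otimes\Lambda^sW$, and $d^2$ is the Chevalley--Eilenberg differential. Therefore $E^3_{0,3}=0$ and $E^3_{1,2}=D$. The only further differential which could reach $D$ starts from $E^3_{4,0}$. This group is zero, because $\Lambda^4V\to W\otimes W$ is injective.
\end{proof}

In particular, $\cT(A)$ is a subgroup of $H_3(N)/R\cdot H_2(N)$.

Consider now the spectral sequence of $(P,N)\to(K,*)$. The differential $H_4(K)\to L^*\otimes H_1(N)$ vanishes, by comparison with the product $Y\to K$. We obtain an exact sequence
\begin{equation}\label{rel}
L^*\otimes H_2(N)\longrightarrow H_4(P,N)\longrightarrow H_4(K)\longrightarrow0.
\end{equation}
Over a $2$-sphere representing $\ell\in L^*$, the fibration is clutched by the loop $r(\ell)$ in $T_W$. So the boundary map $\partial\colon H_4(P,N)\to H_3(N)$ sends $\ell\otimes u$ to $\pm r(\ell)\cdot u$, and it induces a homomorphism
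$$o\colon H_4(K)\longrightarrow H_3(N)/R\cdot H_2(N).$$
A class in $H_4(K)$ lifts to $H_4(P)$ if and only if it lies in the kernel of $o$.

\begin{theorem}\label{obs}
We have $o(q)=\tau(A)$.
\end{theorem}

\begin{proof}
Since $H_3(N)$ is torsion-free, the boundary of an integral lift of $q$ can be computed in real homology. All signs $\pm$ below depend only on conventions.

\emph{Step 1: weights.} By Nomizu's theorem \cite{no}, the invariant forms $\Lambda\fn^*$ compute $H^*(N;\R)$. Hence the Cartan complex $\mathrm{Sym}(L\otimes\R)\otimes\Lambda\fn^*$ computes $H^*(P;\R)$, and the ideal generated by $L$ computes $H^*(P,N;\R)$. Give $V^*$ weight $1$, and give $W^*$ and $L$ weight $2$. The differential preserves weights. So the real homology and cohomology of $N$, $P$ and $(P,N)$ are graded by weight, compatibly with products and boundary maps. These gradings are natural in the pair $(L^*,r)$, which may be any lattice with a map to $W$.

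In \eqref{rel}, tensored with $\R$, the first term has weight $5$ and $H_4(K;\R)$ has weight $4$. Thus each $q'\in H_4(K;\R)$ has a unique lift of weight $4$. Let $Q(q')\in H_3(N;\R)$ be the boundary of this lift.

We claim that $Q(q)=0$. By naturality, $Q(q)$ can be computed from $(r\otimes r)q$ in the case of the pair $(W,\mathrm{id})$. There the action is free and the Borel construction is $T_V$. The form $(r\otimes r)q$ is $(a\wedge b,c\wedge e)\mapsto\omega(a,b,c,e)$, so it is the image of $\omega\in H_4(T_V)$. This is an absolute class of weight $4$, which proves the claim.

\emph{Step 2: forms of rank one.} Define a linear map $\delta\colon W\to\fl\otimes\R$ by
$$\delta([x_i,x_j])=\tfrac12\big[x_i+x_j,[x_i,x_j]\big].$$
Let $\ell\in L^*$ and $w=r(\ell)$. We claim that $\ell\otimes\ell\in H_4(K)$ has an integral lift $z$ with
\begin{equation}\label{rankone}
\partial z=Q(\ell\otimes\ell)\pm w\cdot(\delta(w)+u_0)\qquad\text{for some }u_0\in H_2(N;\Z).
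\end{equation}
Let $P_\ell$ be the pullback of $P$ along $\ell\colon\CP^\infty\to K$, and let $i\colon N\to P_\ell$ be the inclusion of the fiber. The class $\ell\otimes\ell$ is the image of $[\CP^2]$, so we may work in $P_\ell$. If $w=0$, then $P_\ell$ is a product and the claim is clear. Assume $w\neq0$. Then $P_\ell=K(\Gamma,1)$ with $\Gamma=G/\langle w\rangle$. The generator $e$ of $H^2(\CP^\infty)$ pulls back to the class of the central extension $G\to\Gamma$.

Write $w=\sum_{i<j}w_{ij}[x_i,x_j]$, and put
$$\hat w=\prod_{i<j}(g_ig_jg_i^{-1}g_j^{-1})^{w_{ij}}\in\gamma_2F.$$
The Baker--Campbell--Hausdorff formula gives $\log\hat w=w+\delta(w)$ in the free $3$-step nilpotent Lie algebra $\hat\fn=(V\oplus W\oplus\fl)\otimes\R$. The word $\hat w$ is a relator of $\Gamma$. By Hopf's formula it defines a class $h\in H_2(P_\ell;\Z)$, and $\langle e,h\rangle=\pm1$.

We compute the weight $3$ component of $h$. In the Cartan complex, a class of degree $2$ and weight $3$ is a linear functional $\varphi$ on $\fl\otimes\R$ vanishing on $[V,w]$. For $\varphi\neq0$, it classifies the central extension $\hat\fn/(\R w+\ker\varphi)$ of $\fn/\R w$. As a class in $H^2(\Gamma;\R)$, it classifies the pullback to $\Gamma$ of the corresponding extension of Lie groups. Its value on the class of a relator is, up to sign, the image of that relator in the central subgroup $\R$. For $\hat w$ this image is $\varphi(\delta(w))$, and for $u\in\gamma_3F/\gamma_4F$ it is $\varphi(u)$. So the weight $3$ component of $h$ is $\pm i_*\delta(w)$.

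Now take any $z\in H_4(P_\ell,N;\Z)$ over $[\CP^2]$. Its weight $5$ component is the image of $\ell\otimes u$ for some $u\in H_2(N;\R)$, and
$$\partial z=Q(\ell\otimes\ell)\pm w\cdot u.$$
Regard $e$ as a class in $H^2(P_\ell,N)$. Then $e\cap z\in H_2(P_\ell;\Z)$ has weight $3$ component $\pm i_*u$, and $e$ takes the value $1$ on it. By the Gysin sequence, $e\cap z$ differs from $\pm h$ by an element of $i_*H_2(N;\Z)$. Hence
$$i_*u=\pm i_*(\delta(w)+u_0)$$
with $u_0$ integral. Again by the Gysin sequence, the kernel of $i_*$ on $H_2(N;\R)$ is $w\cdot H_1(N;\R)$. This kernel is annihilated by $w$, and \eqref{rankone} follows.

\emph{Step 3: the intersection form.} The forms $\ell\otimes\ell$ generate $H_4(K)$. Define $\Delta\colon W\otimes W\to H_3(N;\R)$ by $\Delta(w'\otimes w)=w'\cdot\delta(w)$. By \eqref{rankone} and Step 1, the form $q$ has an integral lift whose boundary is $\pm\Delta((r\otimes r)q)$ modulo $R\cdot H_2(N;\Z)$. Put $\omega_{ij}=\iota_{a_j}\iota_{a_i}\omega$, so that $(r\otimes r)q=\sum_{i<j}\omega_{ij}\otimes[x_i,x_j]$. Using \eqref{theta} and Lemma \ref{alg}, we find
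\begin{align*}
\Delta((r\otimes r)q)&=\tfrac12\sum_{i<j}(x_i+x_j)\otimes[x_i,x_j]\wedge\omega_{ij}\\
&=-\tfrac12\sum_{i,j}x_i\otimes\omega_{ij}\wedge[x_i,x_j]\\
&=-\tfrac12\sum_i\theta(x_i,x_i;\iota_{a_i}\omega)=-\tilde\tau.
\end{align*}
Therefore $o(q)=\pm\tau(A)=\tau(A)$.
\end{proof}

\subsection{Existence of manifolds}

\begin{proof}[Proof of Theorem \ref{main2}(b)]
Suppose $\tau(A)=0$. By Theorem \ref{obs}, $q$ lifts to $H_4(P)$, and Lemma \ref{surgery} gives a manifold with cohomology ring $A\#L'$. After connected sums with copies of $\CP^2$ and $\overline{\CP^2}$, the lattice $L'$ is odd, of signature zero, and of any sufficiently large even rank $2k$. It is then isomorphic to $k(\langle1\rangle\oplus\langle-1\rangle)$. Thus (i) implies (ii), and clearly (ii) implies (iii).

Suppose $H^*(X;\Z)\cong A\#L'$ for a finite complex $X$. The inclusions of $H$ and $L$ define a map $X\to Y$, which lifts to $P$. The image of the fundamental class of $X$ is a lift of $q$ to $H_4(P)$. So $\tau(A)=0$ by Theorem \ref{obs}.
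\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(a)]
We first show that $q$ always lifts to $H_4(P_2)$. Let $N_2$ be the fiber of $P_2\to K$, and let $p\colon N\to N_2$ be the quotient map. Then $p_*(w\cdot u)=2w\cdot p_*u$. The formula
$$\psi(x\otimes w\wedge w')=w'\cdot p_*(w\cdot x)=2\,w'\cdot w\cdot p_*x$$
defines a homomorphism $\psi\colon D\to H_3(N_2)$, because the Jacobi relation already holds in $H_2(N)=\fl$. On $D$ we have $p_*=2\psi$. By Lemma \ref{alg}, $2\tilde\tau$ lies in the image of $V\otimes(R\wedge W)$. Hence
$$p_*\tilde\tau=\psi(2\tilde\tau)\in(2R)\cdot H_2(N_2).$$
The torus $T_{L^*}$ acts on $N_2$ through $2r$. As in \eqref{rel}, every element of $(2R)\cdot H_2(N_2)$ is therefore the boundary of a class in $H_4(P_2,N_2)$ with zero image in $H_4(K)$. By Theorem \ref{obs}, $q$ has a lift to $H_4(P,N)$ with boundary $\tilde\tau$. Pushing it forward and correcting it, we obtain $z\in H_4(P_2)$ over $q$.

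Next we arrange that the complement $L'$ is even. Choose a characteristic vector $v\in L$, taking $v=0$ if $L$ is even. Let $z'\in H_4(P_4)$ be the image of $z$. We claim that $z'$ is represented by a map $f\colon M\to P_4$ with $w_2(M)=f^*v$ modulo $2$.

The Chern class of $P_4\to Y$ vanishes modulo $2$. By the Leray--Hirsch theorem, $H^*(P_4;\F_2)$ is a free module over $H^*(Y;\F_2)$, and is generated over it as an algebra by classes of degree one. The pullbacks of these classes to $P_2$ vanish on the fiber $T_W$, so they come from $Y$. Thus every $y\in H^2(P_4;\F_2)$ pulls back to the reduction of an integral class $\beta+m$, with $\beta\in\Lambda^2H$ and $m\in L$. On $P_2$ this class equals $m'=\mu(\beta)+m\in L$ modulo torsion. Consequently
\begin{equation}\label{wu}
\langle y^2+vy,z'\rangle=q(m',m')+q(v,m')\equiv0\pmod2.
\end{equation}

Consider the Atiyah--Hirzebruch spectral sequence for the spin bordism of $P_4$, twisted by the complex line bundle with Chern class $v$. The differential $d^2$ out of the first row is dual to $Sq^2+v$, and out of the zeroth row it is the same map preceded by reduction modulo $2$ (see \cite{te}). So $d^2z'=0$ by \eqref{wu}. As $\Omega_3^{\mathrm{Spin}}=0$, it remains to consider $d^3z'\in E^3_{1,2}$. This group is dual to the kernel of multiplication by $v$ on $H^1(P_4;\F_2)$.

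$\bullet$ If $L$ is odd, then $v$ is nonzero modulo $2$. Since $H^*(P_4;\F_2)$ is free over the polynomial ring $H^*(K;\F_2)$, we get $E^3_{1,2}=0$.

$\bullet$ If $L$ is even, then $E^3_{1,2}=H_1(P_4;\F_2)$ is detected by maps to $\mathbb{RP}^\infty$. Since $H_4(\mathbb{RP}^\infty;\Z)=0$, naturality gives $d^3z'=0$.

This proves the claim. Perform the surgeries of Lemma \ref{surgery} with framings compatible with the twisted spin structure. We get $H^*(M;\Z)/\tors\cong A\#L'$, with $w_2(M)$ the reduction of $v\in L$. Hence $L'$ is even, and its signature is divisible by $8$. An Enriques surface has $b_1=0$ and an even intersection form of signature $-8$. After connected sums with suitably oriented Enriques surfaces and copies of $S^2\times S^2$, the lattice $L'$ becomes $kU$, for any sufficiently large $k$.
\end{proof}

\section{Twisted sums of tori}

In this section we construct the rings $A_d$ and prove Theorem \ref{main1}. They are forms of the cohomology ring of $T^4\#T^4$ in which Galois conjugation exchanges the two summands.

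\subsection{The rings}
Let $d\equiv1\pmod4$ be an integer which is not a square, and put $\cO=\Z[\xi]$ with $\xi=(1+\sqrt d)/2$. Define $\lambda\colon\cO\to\Z$ by $\lambda(m+n\xi)=n$. The pairing $\lambda(\alpha\beta)$ has Gram matrix $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, so it is perfect. Set
$$A_d^0=\Z,\qquad A_d^i=\Lambda^i_{\cO}(\cO^4)\quad(i=1,2,3),\qquad A_d^4=\Z.$$
Multiplication is the exterior product over $\cO$, followed in degree $4$ by the map $\lambda\colon\Lambda^4_{\cO}(\cO^4)=\cO\to\Z$. This is a duality ring with ranks $1,8,12,8,1$. If $e_1,\dots,e_4$ is the standard basis, the $\cO$-span of the $e_1\wedge e_j$ is an isotropic summand of half rank in $A_d^2$. The intersection form is even, so it is $6U$.

Let $k$ be a commutative ring with $\cO\otimes k\cong k\times k$. The two idempotents give a splitting $A_d^1\otimes k=B_1\oplus B_2$ into free modules of rank $4$, with
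\begin{equation}\label{split}
B_1B_2=0,\qquad A_d^i\otimes k=\Lambda^iB_1\oplus\Lambda^iB_2\quad(i=1,2,3).
\end{equation}
Since the pairing given by $\lambda$ is perfect, each $\Lambda^4B_j$ maps isomorphically to $A_d^4\otimes k$. In other words, $A_d\otimes k\cong H^*(T^4\#T^4;k)$.

\subsection{The prime 2}
Let $X$ be a connected CW complex and $k$ a field of characteristic $2$. For a class $a\in H^1(X;k)=\mathrm{Hom}(\pi_1X,k)$, let $a^{(2)}\in H^1(X;k)$ be the homomorphism $g\mapsto a(g)^2$.

\begin{lemma}\label{frob}
Let $a,y_1,y_2,y_3\in H^1(X;k)$. If $ay_1=ay_2=ay_3=0$, then $a^{(2)}y_1y_2y_3=0$.
\end{lemma}

\begin{proof}
Let $E_a$ be the local system $k^2$ on which $g$ acts by $(s,t)\mapsto(s+a(g)t,t)$. The coordinate $t$ gives an extension $0\to k\to E_a\to k\to0$, whose connecting homomorphism is multiplication by $a$. So each $y_j$ lifts to $H^1(X;E_a)$. Consider the trilinear map
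$$(s_j,t_j)_{j=1,2,3}\longmapsto(s_1s_2t_3+s_1t_2s_3+t_1s_2s_3,\ t_1t_2t_3).$$
When $g$ acts on the three arguments, the first coordinate increases by
$$2a(g)(s_1t_2t_3+t_1s_2t_3+t_1t_2s_3)+3a(g)^2t_1t_2t_3=a(g)^2t_1t_2t_3.$$
We have thus defined a map of local systems $E_a^{\otimes3}\to E_{a^{(2)}}$ compatible with the projections to $k$. It carries the product of the three lifts to a lift of $y_1y_2y_3$ to $H^3(X;E_{a^{(2)}})$. Hence $a^{(2)}y_1y_2y_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(b) and (c)]
Let $d\equiv5\pmod8$. Then $\cO/2\cO\cong\F_4$, so \eqref{split} holds for $k=\F_4$. Conjugation of the coefficients $\F_4$ exchanges the two idempotents of $\cO\otimes\F_4$, because its ring of invariants $\cO/2\cO$ is a field. It therefore exchanges $B_1$ and $B_2$.

Suppose $H^*(X;\Z)\cong A_d\#L'$, where we may take $X$ to be a CW complex. Then $A_d\otimes\F_4$ embeds in $H^*(X;\F_4)$, and conjugation in degree one is $a\mapsto a^{(2)}$. Choose a basis $y_0,y_1,y_2,y_3$ of $B_2$, and let $a\in B_1$ be the conjugate of $y_0$. Then $ay_j=0$ for all $j$, and Lemma \ref{frob} gives $y_0y_1y_2y_3=0$. But this product generates $A_d^4\otimes\F_4$. This contradiction proves (b).

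Let $d\equiv1\pmod8$. Then $\cO\otimes\Z_2\cong\Z_2\times\Z_2$, so $A_d\otimes\Z_2\cong H^*(T^4\#T^4;\Z_2)$. The invariant $\tau$ vanishes for $H^*(T^4\#T^4;\Z)$ by Theorem \ref{main2}(b), and hence for $A_d$ by Lemma \ref{alg}. A second application of Theorem \ref{main2}(b) proves (c).
\end{proof}

\begin{remark}
It follows that $\tau(A_d)\neq0$ for $d\equiv5\pmod8$. This can also be read from \eqref{deftau}. Over $\F_4$, let $u_j,\bar u_j$ be the basis dual to $y_j,\bar y_j$. Then $R$ is spanned by the $[u_i,u_j]$ and the $[\bar u_i,\bar u_j]$. Since $\kappa(tx;\eta)=t^2\kappa(x;\eta)$, the image of $\tau(A_d)$ in $\cT(A_d)\otimes\F_4$ is $\sum_j\kappa(\bar u_j;\iota_{y_j}\omega)$ plus its conjugate. Take the functional which is $1$ on the three monomials of $\kappa(\bar u_0;u_1\wedge u_2\wedge u_3)$ and $0$ on all other monomials. Each Jacobi relation among basis elements involves an even number of these three. So the functional descends to $\cT(A_d)\otimes\F_4$, and it is nonzero on $\tau(A_d)$.
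\end{remark}

\subsection{Rational coefficients}
Suppose that $X$ is a finite complex with $H^*(X;\Q)\cong A_d\otimes\Q$. Replacing $X$ by a regular neighborhood in Euclidean space, we may use complex differential forms on it. We apply \eqref{split} with $k=\C$.

Regard $\fa_j=B_j^*$ as an abelian Lie algebra, and let $\ff=\fa_1*\fa_2=\bigoplus_{n\geq1}\ff_n$ be the free product, graded by word length. Let $\epsilon\in H^1(X;\C)\otimes\ff_1$ be the identity tensor. The next lemma produces a flat formal connection in the sense of Chen \cite{ch}. The point is that no Massey product can obstruct it.

\begin{lemma}\label{flat}
There are forms $\alpha_n\in\Omega^1(X)\otimes\ff_n$, with $\alpha_1$ closed and representing $\epsilon$, such that the formal sum $\alpha=\sum\alpha_n$ satisfies $d\alpha+\frac12[\alpha,\alpha]=0$.
\end{lemma}

\begin{proof}
We first show that the sequence
\begin{equation}\label{exact}
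H^1(X;\C)\otimes\ff_{n-1}\xrightarrow{[\epsilon,-]}H^2(X;\C)\otimes\ff_n\xrightarrow{[\epsilon,-]}H^3(X;\C)\otimes\ff_{n+1}
\end{equation}
is exact for $n\geq3$. By \eqref{split}, it is a graded piece of the sum of the Chevalley--Eilenberg complexes of $\fa_1$ and $\fa_2$ with coefficients in $\ff$. By symmetry, it suffices to prove $H^2(\fa_1;\mathfrak k)=0$, where $\mathfrak k$ is the kernel of $\ff\to\fa_1$.

The enveloping algebra of $\ff$ is the free product $S_1*S_2$ of the polynomial rings $S_j=\mathrm{Sym}(\fa_j)$. Let $I$ be the kernel of its projection to $S_1$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathfrak k$ is a direct summand of $I$ for the adjoint action. The normal form in a free product shows that $I$ is a free $S_1$-bimodule. A polynomial ring $\C[x,x']$ in two sets of variables is free over $\C[x-x']$, so $I$ is also a free $S_1$-module for the adjoint action. The cohomology $H^*(\fa_1;S_1)$ is that of a Koszul complex, and is concentrated in degree $4$. This proves that \eqref{exact} is exact.

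Choose $\alpha_1$. We have $[\epsilon,\epsilon]=0$, because $B_1B_2=0$ and the $\fa_j$ are abelian. So we can choose $\alpha_2$ with $d\alpha_2+\frac12[\alpha_1,\alpha_1]=0$. Suppose that $n\geq3$ and that the curvature $\Theta$ of $\alpha_1+\cdots+\alpha_{n-1}$ has no component of length less than $n$. The Bianchi identity gives
$$d\Theta_n=0,\qquad d\Theta_{n+1}+[\alpha_1,\Theta_n]=0.$$
By \eqref{exact}, the form $\Theta_n$ is cohomologous to $[\alpha_1,\beta]$ for a closed form $\beta\in\Omega^1(X)\otimes\ff_{n-1}$. Replace $\alpha_{n-1}$ by $\alpha_{n-1}-\beta$. This makes $\Theta_n$ exact and leaves the lower components zero, so we can choose $\alpha_n$ to cancel it. Each term is modified only once, and the induction gives $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(a)]
Let $\pi=\pi_1X$. The subspaces $B_1$ and $B_2$ are defined over $\Q(\sqrt d)$ and are conjugate. So a class in $H_1(X)/\tors\cong\Z^8$ which annihilates $B_1$ also annihilates $B_2$, and is zero. Since $B_1$ is not a countable union of hyperplanes, there is $u\in B_1$ such that $u\colon\Z^8\to\C$ is injective. Define a character $\chi\colon\pi\to\C[[s]]^\times$ by $\chi(g)=e^{su(g)}$.

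For $v\in B_2$, let $\ff$ act on $\C[[s]]^2$ by
$$x\longmapsto\begin{pmatrix}su(x)&0\\0&0\end{pmatrix}\quad(x\in\fa_1),\qquad y\longmapsto\begin{pmatrix}0&sv(y)\\0&0\end{pmatrix}\quad(y\in\fa_2).$$
The holonomy of the connection of Lemma \ref{flat} is a representation
$$g\longmapsto\begin{pmatrix}\chi(g)&c_v(g)\\0&1\end{pmatrix},\qquad c_v(g)=sv(g)+O(s^2).$$
Here the diagonal entry is exactly $\chi$, because the images of all brackets have zero diagonal. Each $c_v$ is a $1$-cocycle twisted by $\chi$, and so is $\chi-1=su+O(s^2)$. Let $v$ run through a basis of $B_2$. The leading terms show that we have five cocycles which are linearly independent over $\C((s))$.

For any character of $\Z^8$, the space of twisted $1$-cocycles of $\pi$ is the kernel of the Fox matrix of a finite presentation of $\pi$, evaluated at that character. The entries of this matrix lie in $\C[\Z^8]$. The map $\C[\Z^8]\to\C[[s]]$ given by $\chi$ is injective, since distinct exponentials are linearly independent. So the matrix has its largest possible rank at $\chi$. Hence every character $\Z^8\to\C((s))^\times$ admits at least five independent cocycles.

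Apply this to $e^{s(u+v)}$, where $0\neq v\in B_2$. We finish with the first order argument of Libgober \cite{li}. The cocycles with values in $\C[[s]]$ form a direct summand of rank at least $5$ in the free module of their values on the generators. Their reductions modulo $s$ therefore span a subspace of $H^1(X;\C)$ of dimension at least $5$. Every class $y$ in this subspace lifts to a twisted class with coefficients in $\C[s]/(s^2)$, so $(u+v)y=0$. But by \eqref{split}, the annihilator of $u+v$ in $B_1\oplus B_2$ is spanned by $u$ and $v$. This contradiction shows that $X$ does not exist.

A closed topological manifold has the homotopy type of a finite complex, so the proof of Theorem \ref{main1} is complete.
\end{proof}

\end{document}
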